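\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{corollary}{Corollary}

\title{Enumeration Reducibility for Maximal Points,\\ without Closure Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The nontrivial words of a finitely generated simple group can be listed from
any list of its trivial words. Jeandel proved that this is a general
phenomenon: the complement of a maximal point of a quasivariety is enumeration
reducible to that point.

We give a direct proof of this theorem, with no preliminary lemma. It uses
neither closure operators, derivations nor a compactness theorem, but only a
truth table and the lower limit of a sequence of sets. The same argument gives
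the recursive, uniform and discriminable versions in a single statement.
\end{abstract}

\section*{Introduction}

An algebraic object with no proper quotient tends to be algorithmically tame.
Finitely presented simple algebras have a decidable word problem
\cite{Kuznetsov}, and so do finitely presented simple groups
\cite{BooneHigman}. Complete theories and minimal subshifts behave in the same
way.

Jeandel \cite{Jeandel} gave a common explanation. Each of these objects is
described by a set $X$ that is maximal among the proper sets obeying some
recursively enumerable list of Horn rules. His main theorem
\cite[Theorem~5]{Jeandel} says that such a set always satisfies
$\overline{X}\leq_e X$, however complicated $X$ may be.

His argument is short, but it rests on a theory of presentations. One shows
that every set $R$ lies in a smallest point $\mathcal C(R)$. One then forms
the set of all derived rules, and shows that it is recursively enumerable and
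describes $\mathcal C$, so that $\mathcal C$ is an enumeration operator
\cite[Facts~2 and~3, Proposition~1]{Jeandel}. The theorem follows by applying
this operator to $X\cup\{x\}$.

The purpose of this note is to remove these preliminaries. Maximality is a
statement about \emph{all} points above $X$, so there is no need to construct
the smallest one that contains $x$, or to understand its elements. Any proper
point containing $X\cup\{x\}$ will do, and we get one as the lower limit of
\emph{arbitrary} solutions to finite parts of the problem. Since the original
proof is short, the saving is modest in absolute terms: the complete argument
now has about the length of its last step.

Section~\ref{sec:def} recalls the definitions and Section~\ref{sec:max}
contains the proof. Section~\ref{sec:disc}, which the main theorem does not
need, treats its variants.

\subsection*{Related work}

The idea of recognizing that $x\notin X$ by adding $x$ and waiting for a
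contradiction goes back to Kuznetsov \cite{Kuznetsov}. Our finite witnesses
are essentially those of \cite{Jeandel}; what changes is how they are defined
and proved sufficient.

Complements of sets with $\overline X\leq_e X$ are called cototal, and are
studied in \cite{Andrews,McCarthy}. Kihara, Ng and Pauly \cite{KNP} recast the
uniform version of Jeandel's theorem in topological terms. Amir and Hellouin
de Menibus \cite{AmirHellouin}, following Amir and Hoyrup \cite{AmirHoyrup},
prove a related theorem for shifts that are minimal for a $\Sigma^0_2$
property. Their proof keeps the closure step, since it computes all forbidden
patterns of a shift from a defining set of patterns.

One can also view the theorem as a relative of the classical fact that the
only member of a $\Pi^0_1$ class is recursive (see \cite{Cenzer}). That route
goes through K\"onig's lemma. We avoid it because Horn rules survive lower
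limits. This observation is classical too: it is the propositional case, for
the cofinite filter, of the preservation of Horn sentences by reduced products
\cite{FMS,Keisler}. We verify it where it is used. Our contribution is only to
use it in place of the closure operator, which we have not seen done for this
theorem.

\section{Definitions}\label{sec:def}

\subsection{Quasivarieties}

The setting is that of \cite{Jeandel}. We work with subsets of an infinite
recursive set $I$, taken to be $\mathbb N$, and we write
$\overline X=I\setminus X$.

\begin{definition}
A \emph{rule} consists of a finite, possibly empty, set of \emph{premises} in
$I$ and a \emph{conclusion} in $I$. A set $Y\subseteq I$ \emph{satisfies} the
rule if it contains the conclusion or omits some premise.

Given a recursively enumerable set $S$ of rules, the sets that satisfy every
rule of $S$ form a \emph{quasivariety} $V$, and are called its \emph{points}.
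A point $X$ is \emph{maximal} if no point other than $X$ and $I$ contains it.
\end{definition}

Throughout, $S_n$ is the finite set of rules produced in the first $n$ steps
of a fixed recursive enumeration of $S$.

\begin{example}
The normal subgroups of a free group of finite rank form a quasivariety, and
its maximal points other than $I$ are the word problems of simple groups.
Likewise, sets of forbidden words give minimal subshifts, and deductively
closed sets of sentences give complete theories.
\end{example}

\subsection{Enumeration reducibility}

\begin{definition}[\cite{FriedbergRogers}]
We write $A\leq_e B$ if there is a recursively enumerable set $W$ of pairs
$(x,D)$, with $x\in I$ and $D\subseteq I$ finite, such that
\[
x\in A\iff (x,D)\in W\text{ for some }D\subseteq B .
\]
\end{definition}

To obtain the function $f$ of the equivalent definition in \cite{Jeandel}, put
$f(n,x)=D$ when the $n$-th pair enumerated in $W$ is $(x,D)$.

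\section{Maximal elements}\label{sec:max}

\begin{theorem}[Jeandel]\label{thm:max}
Every maximal point $X$ of a quasivariety $V$ satisfies $\overline X\leq_e X$.
\end{theorem}

Informally, we declare $x$ to be outside $X$ as soon as a finite truth table
shows that it has to be. If this never happens, the surviving rows of the
successive tables produce a proper point that contains both $X$ and $x$.

\begin{proof}
The case $X=I$ is trivial, so fix $a\notin X$. Say that a finite set $D$
\emph{excludes} $x$ if, for some $n$,
\[
\text{no set satisfies $S_n$, contains $D\cup\{x\}$ and omits $a$.}
\]
For given $n,D,x$, this condition mentions finitely many elements of $I$ and
is decided by a truth table. Exclusion is therefore recursively enumerable. We
show that $x\notin X$ iff some finite subset of $X$ excludes $x$.

If $x\in X$, the set $X$ itself shows that no $D\subseteq X$ excludes $x$.

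Conversely, suppose that no finite subset of $X$ excludes $x$. For each $n$,
pick a set $Y_n$ that satisfies $S_n$, contains $(X\cap[0,n])\cup\{x\}$ and
omits $a$. Let
\[
Y=\{\,i : i\in Y_n\text{ for all large }n\,\}.
\]
If the finitely many premises of a rule of $S$ are in $Y$, then for all large
$n$ they are in $Y_n$ and the rule is in $S_n$; so its conclusion is in $Y_n$
for all large $n$, that is, in $Y$. Thus $Y$ is a point. It contains
$X\cup\{x\}$ and omits $a$, so maximality gives $Y=X$, and $x\in X$.
\end{proof}

The sets $Y_n$ need not be related to each other, and no subsequence is
extracted. This is what the Horn form of the rules buys. A constraint with two
alternative conclusions, such as ``$0\in Y$ or $1\in Y$'', holds along the
sequence $\{0\},\{1\},\{0\},\dots$ but fails in its lower limit.

If $S$ is not recursively enumerable, write it as an increasing union of
finite sets $S_n$, and make the finite set of rules used in the truth table a
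part of the witness. The proof then gives $\overline X\leq_e X\oplus S$, the
relativized form noted in \cite{Jeandel}.

\section{Presentations and discriminable points}\label{sec:disc}

A truth table can show that $x$ must be present just as well as that it must
be absent. The argument therefore recovers both $X$ and $\overline X$ from any
presentation of $X$, still without a closure operator.

\begin{definition}
A \emph{presentation} of a point $X$ is a set $R\subseteq X$ such that every
point containing $R$ contains $X$. In particular $X$ is a presentation of
itself.

A family $\mathcal F$ of finite subsets of $I$ \emph{discriminates} $X$ if $X$
contains no member of $\mathcal F$, while every point strictly above $X$
contains one.
\end{definition}

\begin{theorem}\label{thm:disc}
Let $X$ be a point discriminated by a recursively enumerable family
$\mathcal F$, and let $R$ be a presentation of $X$. Then $X\leq_e R$ and
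$\overline X\leq_e R$, by reductions that depend only on $S$ and $\mathcal F$.
\end{theorem}

\begin{proof}
We identify sets with their characteristic functions. Let $\mathcal F_n$ be
the part of $\mathcal F$ enumerated in $n$ steps. For $D$ finite, an
\emph{$(n,D)$-solution} is a set that satisfies $S_n$, contains $D$, and
contains no member of $\mathcal F_n$. For $\varepsilon\in\{0,1\}$, put $(x,D)$
in $W_\varepsilon$ if, for some $n$, all $(n,D)$-solutions take the value
$\varepsilon$ at $x$. Truth tables show that $W_\varepsilon$ is recursively
enumerable.

If $D\subseteq R$ and $(x,D)\in W_\varepsilon$, then $X(x)=\varepsilon$,
because $X$ is an $(n,D)$-solution for every $n$.

Suppose now that $(x,D)\notin W_\varepsilon$ for all finite $D\subseteq R$.
For each $n$, pick an $(n,R\cap[0,n])$-solution $Y_n$ with
$Y_n(x)=1-\varepsilon$, and define $Y$ as in the previous proof. As there, $Y$
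is a point. It contains $R$, hence $X$. A finite subset of $Y$ lies in $Y_n$
for all large $n$, so it cannot belong to $\mathcal F$. Therefore $Y=X$, and
$X(x)=1-\varepsilon$.
\end{proof}

\begin{corollary}[{\cite[Corollary~1]{Jeandel}}]
A maximal point with a finite or recursively enumerable presentation is
recursive.
\end{corollary}

\begin{proof}
If $X\neq I$, take $\mathcal F=\{\{a\}\}$ with $a\notin X$. By
Theorem~\ref{thm:disc}, both $X$ and $\overline X$ are recursively enumerable.
\end{proof}

\begin{example}
The other variants in \cite{Jeandel} correspond to $R=X$ and to different
choices of $\mathcal F$.
\begin{itemize}
\item If $I$ has a finite presentation $E$, then $\mathcal F=\{E\}$
discriminates every maximal point other than $I$. A single reduction thus
works for all of them \cite[Theorem~7]{Jeandel}.

\item Let $Z\subseteq\overline X$ be a recursively enumerable set that meets
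every point strictly above $X$. Taking $\mathcal F=\{\{z\}:z\in Z\}$ gives
$\overline X\leq_e X$ \cite[Theorem~9]{Jeandel}.

\item Let $\mathcal F$ be a recursively enumerable family of finite
presentations, and $\mathcal Y$ the set of points they present. If every point
strictly above $X$ is in $\mathcal Y$, and no member of $\mathcal Y$ is
contained in $X$, then $\overline X\leq_e X$ uniformly. In
\cite[Theorem~8]{Jeandel} the last hypothesis is stated only as
$X\notin\mathcal Y$, but the proof there also needs the stronger form. The two
agree when $\mathcal Y$ is closed upwards, as in the applications to
just-infinite groups and subshifts.
\end{itemize}
\end{example}

\section*{Conclusion}

The proof uses two features of a quasivariety. Its rules can be listed, which
makes the finite tests effective. Each rule has finitely many premises and one
conclusion, which lets it pass to a lower limit. The closure operator remains
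a natural tool for studying general presentations, but the theorem on maximal
points does not need it.

\end{document}
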